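# Lower Bounds for Strategic Hyperproperties without Counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** HyperATL\* relates several executions of a multi-agent system, each of which is the outcome of a game. Beutner and Finkbeiner showed that model checking linear formulas with $k$ complex and $l\ge1$ simple quantifiers is $(2k+l-1)$-EXPSPACE-complete. Their lower bound builds and verifies a hierarchy of doubly exponential counters. In this paper, we give a short proof that uses no counters. Tape cells receive names, and the formula only asks that equality of names propagates from one pair of cells to the next. This is sound whatever the names look like, so they are never verified. A single lemma then converts the formula into HyperATL\*, for simple and complex quantifiers alike. We include a proof of the upper bounds and show that the same construction gives $2k$-EXPTIME-completeness for $l=0$.

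## 1 Introduction

A hyperproperty [8] constrains several executions of a system at once. HyperLTL [7] expresses such properties by quantifying over paths. The logic HyperATL\* of Beutner and Finkbeiner [2] lets each path be the outcome of a game, as in alternating-time temporal logic [1]. For example,

$$\forall\pi_1.\ \langle\!\langle A\rangle\!\rangle\pi_2.\ \mathsf G\,(o_{\pi_1}\leftrightarrow o_{\pi_2})$$

says that coalition $A$ can reproduce the output of any given execution, however the other agents behave. The quantifiers $\exists$ and $\forall$ are called *simple*, and all others *complex*. The main result of [2] is that a simple quantifier costs one exponential in model checking, that a complex quantifier costs two, and that this cost is unavoidable.

The lower bound is the hard part. In [2], each complex quantifier produces two interlocked counters. An opponent reports counting errors, and a further protocol refutes false reports. The base case and the inductive case need different formulas, and both the machine encoding and the treatment of simple quantifiers are taken from [14]. In this paper, we replace all of this by one first-order formula and one translation lemma.

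**Names instead of Counters.** To check the run of a Turing machine, one must link each tape cell to the same cell in the next configuration. We give the cells names and require that, whenever two cells are linked, so are their successors. Starting from the first two separators, this links every cell to the right partner. The argument works for an *arbitrary* linking relation, so malformed names cannot make a wrong run look correct. We only need an equality test that works on names of our own choosing.

**Games as Sweeps.** A game can resolve any sequence of position quantifiers, provided the positions increase. We order the quantifiers of the equality test so that one left-to-right sweep covers two levels of names. This accounts for the two exponentials.

**Contributions.**

- We give a self-contained proof of the lower bound of [2], for all $k\ge0$ and $l\ge1$, on a fixed game structure (Theorem 5).
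- We prove the upper bounds (Theorem 4). The algorithm is that of [2], and is included to make the account complete.
- We adapt the reduction to $l=0$, a case that [2] leaves open for $k>1$ (Theorem 9).

## 2 Preliminaries

Let $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The classes $i$-EXPSPACE and $i$-EXPTIME allow space and time $\exp_i(\mathrm{poly}(n))$, respectively. In particular, $0$-EXPSPACE is PSPACE.

**Game Structures.** A multi-stage game structure $\mathcal G=(S,s_0,\Xi,\mathcal M,\delta,d,\mathbf{AP},L)$ has finite sets of states $S$, agents $\Xi$, moves $\mathcal M$ and propositions $\mathbf{AP}$. It has an initial state $s_0$, transitions $\delta:S\times\mathcal M^\Xi\to S$, stages $d:\Xi\to\mathbb N$ and labels $L:S\to2^{\mathbf{AP}}$. A strategy for an agent selects a move from the states visited so far and the current moves of the agents in earlier stages. If $d$ is constant, $\mathcal G$ is a *concurrent game structure* (CGS). Given strategies $F_A$ for the agents in $A$, the set $\mathit{out}(\mathcal G,s,F_A)$ consists of the paths from $s$ that are consistent with them.

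**Alternating Automata.** An alternating parity automaton (APA) assigns a colour to each state $q$, and a positive Boolean formula $\rho(q,a)$ over states to each state and letter. Acceptance is a game in which one player resolves the disjunctions and her opponent resolves the conjunctions. She wins if the play reaches *true*, or if it is infinite and the least recurring colour is even. The automaton is *nondeterministic* if it uses only disjunctions, and *universal* if it uses only conjunctions. Its *size* is the number of states plus the length of the longest transition formula. The following standard results are needed only for the upper bounds.

**Theorem 1** ([9, 12, 13, 15])**.** *Let $\mathcal A$ be an APA of size $n$ over an alphabet $\Sigma$.*

1. *Dualising all transition formulas and adding $1$ to all colours complements $\mathcal A$.*
2. *$\mathcal A$ has an equivalent nondeterministic automaton of size $2^{\mathrm{poly}(n)}$. Emptiness of $\mathcal A$ is decidable in space $\mathrm{poly}(n,|\Sigma|)$.*
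3. *If $\mathcal A$ is nondeterministic or universal, it has an equivalent deterministic parity automaton of size $2^{\mathrm{poly}(n)}$.*

*Both translations take time $2^{\mathrm{poly}(n)}\cdot\mathrm{poly}(|\Sigma|)$.*

**Theorem 2** ([5, 20])**.** *Parity games with finitely many colours are positionally determined. A game with $n$ vertices can be solved in time $n^{O(\log n)}$.*

## 3 HyperATL\*

Formulas are given by

$$\varphi::=\langle\!\langle A\rangle\!\rangle\pi.\,\varphi\mid a_\pi\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi ,$$

where $A\subseteq\Xi$, $a\in\mathbf{AP}$, and $\pi$ is a path variable. The operators $\mathsf F$ and $\mathsf G$ are derived as usual. We write $\exists$ for $\langle\!\langle\Xi\rangle\!\rangle$ and $\forall$ for $\langle\!\langle\emptyset\rangle\!\rangle$. A formula is *linear* if it is a quantifier prefix followed by a quantifier-free formula. Throughout, the numbers $k$ of complex and $l$ of simple quantifiers are fixed.

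**Semantics.** A formula is evaluated on an assignment $\Pi$ of infinite state sequences to path variables. The atom $a_\pi$ holds if $a$ labels the first state of $\Pi(\pi)$, and temporal operators advance all paths together. Finally,

$$\Pi\models\langle\!\langle A\rangle\!\rangle\pi.\,\varphi\quad\text{iff}\quad\exists F_A\ \forall t\in\mathit{out}(\mathcal G,s,F_A):\ \Pi[\pi\mapsto t]\models\varphi .$$

Here $s$ is the first state of the path bound last, or $s_0$ if there is none. Thus $F_A$ may depend on the outer paths in their entirety, and in a linear formula every path starts in $s_0$. Model checking asks whether a closed formula holds on the empty assignment.

## 4 HyperATL\* Model Checking

We follow [2]. For a subformula $\varphi$ below $n$ quantifiers, we build an APA $\mathcal A_\varphi$ over $S^n$ that reads the $n$ bound paths in parallel.

**Boolean and Temporal Operators.** An atom needs one state, and negation is dualisation. For $\varphi_1\wedge\varphi_2$, $\mathsf X\varphi_1$ and $\varphi_1\mathsf U\varphi_2$, let $q_i$ and $\rho_i$ be the initial state and transition function of $\mathcal A_{\varphi_i}$. As usual [19], we add an initial state $q$ of colour $1$, whose transition on $a$ is, respectively,

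$$\rho_1(q_1,a)\wedge\rho_2(q_2,a),\qquad q_1,\qquad \rho_2(q_2,a)\vee(\rho_1(q_1,a)\wedge q).$$

**Quantification.** The automaton for $\langle\!\langle A\rangle\!\rangle\pi.\psi$ runs $\mathcal G$ alongside an automaton for $\psi$ with initial state $q_0$ and transition function $\lambda$. Its states are pairs $(s,q)$, coloured like $q$. A fresh initial state behaves on letter $a$ like $(s,q_0)$, where $s$ is the last component of $a$, or $s_0$ if $n=0$.

For $\exists\pi.\psi$, we make $\mathcal A_\psi$ nondeterministic and put

$$\rho((s,q),a)=\bigvee_{q'\in\lambda(q,(a,s))}\ \bigvee_{\sigma\in\mathcal M^\Xi}(\delta(s,\sigma),q').$$

We treat $\forall\pi.\psi$ as $\neg\exists\pi.\neg\psi$. For a complex quantifier, we make $\mathcal A_\psi$ deterministic and put

$$\rho((s,q),a)=\bigvee_{\sigma_1}\bigwedge_{\sigma_1'}\cdots\bigvee_{\sigma_h}\bigwedge_{\sigma_h'}\big(\delta(s,\sigma),\lambda(q,(a,s))\big).$$

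Here $\sigma_i$ and $\sigma_i'$ range over the moves of the agents of the $i$-th stage inside and outside $A$, and $\sigma$ combines them all.

**Proposition 3.** *$\mathcal A_\varphi$ accepts exactly the assignments that satisfy $\varphi$.*

**Theorem 4** ([2])**.** *Model checking formulas with $k$ complex and $l$ simple quantifiers is in $(2k+l)$-EXPTIME. For linear formulas with $l\ge1$, it is in $(2k+l-1)$-EXPSPACE.*

Both proofs are in Appendix A.

## 5 Lower Bounds for HyperATL\* Model Checking

**Theorem 5** ([2])**.** *Let $k\ge0$ and $l\ge1$. Model checking linear formulas with $k$ complex and $l$ simple quantifiers is $(2k+l-1)$-EXPSPACE-hard in the size of the formula. This holds on a fixed CGS with two agents.*

Put $m=2k+l-1$. We first describe accepting computations by a formula $\Phi$ that quantifies over positions of a word (Sections 5.1–5.3). We then replace its position quantifiers by path quantifiers (Sections 5.4 and 5.5).

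### 5.1 Runs and Names

Fix a deterministic one-tape machine $T$ for an $m$-EXPSPACE-complete language, which never moves left of its first tape cell. Let $\Gamma$ consist of the tape symbols, the pairs of a state and a tape symbol, and a separator $\#$. The next content of a tape cell is a function $f:\Gamma^3\to\Gamma$ of its left neighbour, itself and its right neighbour. We arrange that $f(a,b,c)=\#$ iff $b=\#$, so a head that steps onto $\#$ vanishes.

Given an input, let $u\in\Gamma^+$ be the initial configuration, and let $\square$ be the blank. For $N>|u|$, the *run of width $N$* is the word $r\in\Gamma^\omega$ defined by

$$r_0\cdots r_N=\#\,u\,\square\cdots\square\,\#,\qquad r_{i+N+1}=f(r_i,r_{i+1},r_{i+2}).$$

It has $\#$ exactly at the multiples of $N$. Call it *accepting* if it contains an accepting state. A run follows the computation of $T$ until the head vanishes, so an accepting run of *any* width shows that $T$ accepts. Conversely, choose $n$, polynomial in the input length, such that $\exp_m(n)$ exceeds both $|u|$ and the space used by $T$. If $T$ accepts, the run of width $\exp_m(n)$ is accepting.

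Assume $m\ge1$ until Section 5.5. Let $\Sigma$ consist of the letters of $\Gamma$, which have *rank* $m$, and two letters $0_j,1_j$ of rank $j$ for each $0\le j<m$. Positions carrying a letter of rank $m$ are called *cells*. We define sets of *names* $W_1,\dots,W_m$. Let $W_1=\{0_0,1_0\}^n$. If $\nu_1,\dots,\nu_q$ is a fixed enumeration of $W_j$, let

$$W_{j+1}=\{\,b_1\nu_1\,b_2\nu_2\cdots b_q\nu_q\mid b_1,\dots,b_q\in\{0_j,1_j\}\,\}.$$

Then $|W_j|=\exp_j(n)$.

The *encoding* of the run $r$ of width $N=\exp_m(n)$ is obtained by inserting after each $r_i$ the element of $W_m$ with number $i \bmod N$. In the encoding, each position of rank $j\ge1$ is followed by a word of $W_j$, which is *its name*, and then by a letter of rank at least $j$.

### 5.2 Position Formulas

We consider words $w\in\Sigma^\omega$ with $w(0)=\#$, and variables with values in $\mathbb N\cup\{\infty\}$. A *test* is an LTL formula over letters and variables, evaluated at position $0$. In a test, a variable is a proposition that holds only at its value, and nowhere if that value is $\infty$.

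*Position formulas* are built from tests by $\wedge$, $\vee$ and the quantifiers

$$\exists z[g]\,\varphi:=\exists z\,(g\wedge\varphi),\qquad\forall z[g]\,\varphi:=\forall z\,(\neg g\vee\varphi),$$

where the *guard* $g$ is a test. Negations are always pushed down to the tests, which leaves the guards unchanged.

Let $\mathit{rk}_j$, $\mathit{rk}_{\le j}$ and $\mathit{acc}$ be the disjunctions of the letters of rank $j$, of rank at most $j$, and with an accepting state. Put $\mathit{cell}=\mathit{rk}_m$, and let $\mathit{nx}\,\theta=\mathsf X(\neg\mathit{cell}\ \mathsf U\,(\mathit{cell}\wedge\theta))$. A *term* is a variable $z$ or the expression $z^+$, which denotes the first cell after $z$. To evaluate $\theta$ at a term, we use

$$@_z\theta=\mathsf F(z\wedge\theta),\qquad @_{z^+}\theta=\mathsf F(z\wedge\mathit{nx}\,\theta).$$

We need the following tests, where $s,t$ are terms.

- $x<y$ is expressed by $@_x\mathsf{XF}y$.
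- $\mathit{same}_i(s,t)=\bigwedge_{a\in\Sigma}(@_s\mathsf X^ia\leftrightarrow @_t\mathsf X^ia)$ says that $w(s+i)=w(t+i)$.
- $\mathit{child}_j(s,z)=@_s\mathsf X(\mathit{rk}_{\le j}\,\mathsf U\,(\mathit{rk}_j\wedge z))$ says that $z>s$ has rank $j$ and that no higher rank occurs between them.
- $\mathit{adj}(x,y)=@_x(\neg\#\ \mathsf U\,(\#\wedge\mathsf X(\neg\#\ \mathsf U\,y)))$ says that $x<y$ and that the interval $[x,y)$ contains exactly one $\#$.
- $\mathit{step}(x,y)=\bigvee_{a,b,c\in\Gamma}\big(@_x(a\wedge\mathit{nx}(b\wedge\mathit{nx}\,c))\wedge @_{y^+}f(a,b,c)\big)$ says that $y^+$ carries the value of $f$ on the three cells starting at $x$.
- $\mathit{init}=\mathsf{GF}\mathit{cell}\wedge\mathsf F\mathit{acc}\wedge\mathit{nx}(u_1\wedge\cdots\mathit{nx}(u_{|u|}\wedge\mathsf X((\square\vee\neg\mathit{cell})\,\mathsf U\,\#))\cdots)$ says that the cells spell an infinite word that begins with $\#u\square\cdots\square\#$ and contains an accepting state.

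### 5.3 The Formula

Two names are equal if they never attach different bits to the same smaller name. Accordingly, define

$$
\begin{aligned}
E_1(s,t)&=\mathit{same}_1(s,t)\wedge\dots\wedge\mathit{same}_n(s,t),\\
E_{j+1}(s,t)&=\forall x_j,y_j\,\big[\mathit{child}_j(s,x_j)\wedge\mathit{child}_j(t,y_j)\wedge x_j<y_j\wedge\neg\mathit{same}_0(x_j,y_j)\big]\ \neg E_j(x_j,y_j).
\end{aligned}
$$

Writing $x,y$ for $x_m,y_m$, let

$$
\begin{aligned}
\Phi=\mathit{init}\ \wedge\ &\forall x,y\,\big[@_x\mathit{cell}\wedge @_y\mathit{cell}\wedge\mathit{adj}(x,y)\big]\\
&\quad\Big(\big((@_x\#\wedge @_y\#)\vee E_m(x,y)\big)\ \to\ \big(E_m(x^+,y^+)\wedge\mathit{step}(x,y)\big)\Big).
\end{aligned}
$$

The two occurrences of $E_m$ use separate copies of their bound variables. The size of $\Phi$ is polynomial in the input length.

Each quantified pair abbreviates two quantifiers. **We put $x_j$ first if $j$ is even, and $y_j$ first if $j$ is odd.** The first quantifier is guarded by its own $\mathit{child}$ or $\mathit{cell}$ test, and the second by the whole bracket. This order does not affect the meaning of $\Phi$, but it will matter in Section 5.5.

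**Lemma 6.** *In the encoding of a run, positions $s<t$ of rank $j\ge1$ satisfy $E_j(s,t)$ iff they have the same name.*

*Proof.* For $j=1$, the name consists of the next $n$ letters. For rank $j+1$, the children of a position are the bits $b_1,\dots,b_q$ of its name, and the $i$-th child has name $\nu_i$. All children of $s$ precede all children of $t$. By induction, a child of $s$ and a child of $t$ satisfy $E_j$ iff they have the same index $i$. So $E_{j+1}(s,t)$ says that the bits agree at every index. ∎

**Lemma 7.** *If $w$ satisfies $\Phi$, its cells spell an accepting run. If the run of width $\exp_m(n)$ is accepting, its encoding satisfies $\Phi$.*

*Proof.* Let $w$ satisfy $\Phi$, and let $p_0<p_1<\cdots$ be its cells. By $\mathit{init}$, the cells $p_0,\dots,p_N$ spell $\#u\square\cdots\square\#$ for some $N>|u|$. Let $r$ be the run of width $N$. We show by induction on $i$ that

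$$p_0,\dots,p_{i+N}\text{ spell }r_0\cdots r_{i+N},\quad\text{and}\quad E_m(p_i,p_{i+N})\text{ holds if }i>0 .$$

This is true for $i=0$. Assume it for $i$, and take $(x,y)=(p_i,p_{i+N})$. The guard holds because exactly one of $r_i,\dots,r_{i+N-1}$ is $\#$. The premise holds by its first disjunct if $i=0$, and by its second otherwise. The conclusion gives $E_m(p_{i+1},p_{i+N+1})$ and, since $N\ge2$, also $w(p_{i+N+1})=f(r_i,r_{i+1},r_{i+2})$. This is the claim for $i+1$. So the cells spell $r$, which is accepting by $\mathit{init}$.

Now let $w$ encode an accepting run of width $N=\exp_m(n)$. Then $\mathit{init}$ holds. Suppose that $(p_i,p_{i'})$ satisfies the guard and the premise. By the premise and Lemma 6, $N$ divides $i'-i$, and then $\mathit{adj}$ forces $i'=i+N$. The cells $p_{i+1}$ and $p_{i+N+1}$ have the same name, so $E_m(x^+,y^+)$ holds. The test $\mathit{step}$ holds by the definition of a run. ∎

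Hence $\Phi$ is satisfiable iff $T$ accepts. Note that the first half of the proof assumes nothing about what $E_m$ means on $w$.

### 5.4 The CGS

Let $V$ be the set of variables of $\Phi$. Each of them is bound once, and is either existential or universal. The CGS has agents Eve and Adam. A state consists of a letter of $\Sigma$ and a Boolean flag $\hat z$ for each $z\in V$, and is labelled by its letter and its raised flags. Initially the letter is $\#$ and all flags are down. In each step, the agents move simultaneously:

- Eve chooses the next letter and may raise flags of existential variables.
- Adam may raise flags of universal variables.

A raised flag stays raised. This CGS depends on $T$ and $m$, but not on the input.

A path gives $z$ the value $i$ if $\hat z$ is raised in the step from position $i$ to position $i+1$, and the value $\infty$ if $\hat z$ is never raised. The proposition $z$ is therefore expressed by $\neg\hat z\wedge\mathsf X\hat z$.

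Let $Z$ be a set of bound variables of a position formula $\varphi$. We write $\varphi\setminus Z$ for the result of *dropping* their quantifiers: for $z\in Z$, we replace $\exists z[g]\psi$ by $g\wedge\psi$, and $\forall z[g]\psi$ by $\neg g\vee\psi$. We call $Z$

- *outermost* if quantifiers of $Z$ are enclosed only by quantifiers of $Z$;
- *increasing* if the guard of $z'\in Z$ implies $z<z'$ whenever the closest enclosing quantifier binds $z\in Z$.

**Lemma 8.** *Let $\varphi$ be $\Phi$, or arise from $\Phi$ by dropping quantifiers, and let $Z$ be outermost. Fix $w$ and the values of the free variables. In each of the following cases, $\varphi$ is equivalent to $Q\pi.\,(\varphi\setminus Z)$, where the path $\pi$ supplies the values of $Z$.*

1. *All of $Z$ is existential, and $Q=\exists$.*
2. *All of $Z$ is universal, and $Q=\forall$.*
3. *$Z$ is increasing, and $Q=\langle\!\langle\{\mathrm{Eve}\}\rangle\!\rangle$.*

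*Proof.* In cases 1 and 2, the quantifiers of $Z$ can be moved to the front, and every assignment to $Z$ is supplied by some path.

In case 3, suppose first that $\varphi$ is true. Consider a subformula $\exists z[g]\psi$ with $z\in Z$, enclosed by quantifiers on $z_1,\dots,z_q$ in this order. If the guards of $z_1,\dots,z_q$ hold and the subformula is true, let $h_z(z_1,\dots,z_q)$ be a witness for $z$. Otherwise let it be $\infty$.

At position $i$, Eve raises $\hat z$ iff $z_1,\dots,z_q$ have already received values and $h_z(z_1,\dots,z_q)=i$. Since $Z$ is increasing, a finite value of $h_z$ exceeds all its arguments, so she always learns them in time. Hence $z=h_z(z_1,\dots,z_q)$ on every outcome, for every existential $z\in Z$.

Fix an outcome. Consider subformulas $\psi$ that are enclosed only by quantifiers of $Z$, all of whose guards hold. We claim that if $\psi$ is true, so is $\psi\setminus Z$, and argue by induction on $\psi$.

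- If $\psi$ is a test or begins with a quantifier outside $Z$, then $\psi\setminus Z=\psi$.
- Conjunction and disjunction are immediate.
- At a universal quantifier of $Z$, either the guard fails, or the body is true and induction applies.
- At an existential quantifier of $Z$, Eve's value makes both guard and body true, and induction applies.

Taking $\psi=\varphi$ shows that Eve wins.

If $\varphi$ is false, apply the same argument to $\neg\varphi$, whose existential variables belong to Adam. It gives him a strategy that makes $\varphi\setminus Z$ false on every outcome. So no strategy of Eve wins. ∎

### 5.5 Lower Bound Proof

The idea is best seen for $k=2$ and $l=1$. Along a branch of $\Phi$, the variables are bound in the order

$$\underbrace{x_4\ \ y_4\ \ y_3}_{\text{first game}}\quad\underbrace{x_3\ \ x_2\ \ y_2\ \ y_1}_{\text{second game}}\quad\underbrace{x_1}_{\text{LTL}} .$$

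Within each brace, the positions increase. A new game is needed only when we jump back from the $y$-side to the $x$-side.

*Proof of Theorem 5.* Let $m\ge1$. The letters of the paths of the CGS form all words that begin with $\#$. By Lemma 7, $T$ accepts iff $\exists\pi_0.\,\Phi$ holds, where $\pi_0$ supplies $w$. We remove the position quantifiers from the outside in. Lemma 8 holds for every choice of the outer paths, so it can be applied below the path quantifiers already introduced.

*Simple quantifiers.* On each branch of the syntax tree of $\Phi$, the quantifiers come in pairs with indices $m,m-1,\dots$. Both members of a pair are of the same kind, and the first pair is universal. Group the quantifiers of each branch into maximal blocks of the same kind. For $i=1,\dots,l-1$, apply Lemma 8 to the $i$-th blocks of all branches, using case 2 for odd $i$ and case 1 for even $i$. Each block contains at least one pair. So the variables that remain bound have index at most $m-(l-1)=2k$.

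*Complex quantifiers.* For $j=2k,2k-2,\dots,2$, let $Z$ consist of all copies of

$$x_{j+1},\quad x_j,\quad y_j,\quad y_{j-1}$$

that are still bound. By the convention of Section 5.3, they are nested in this order and $Z$ is outermost. The guard of $x_j$ makes it a child of $x_{j+1}$ or $x_{j+1}^+$. The guard of $y_j$ implies $x_j<y_j$. The guard of $y_{j-1}$ makes it a child of $y_j$ or $y_j^+$. So $Z$ is increasing, and case 3 of Lemma 8 applies. This uses $k$ complex quantifiers.

*The last variable.* If $k=0$, no position quantifier is left. Otherwise only the copies of $x_1$ are still bound. Up to negation, each occurs in a subformula

$$\exists x_1\big[\mathit{child}_1(s,x_1)\wedge\mathit{child}_1(t,y_1)\wedge x_1<y_1\wedge\neg\mathit{same}_0(x_1,y_1)\big]\,E_1(x_1,y_1).$$

Put $e_i=\bigwedge_{a\in\Sigma}(\mathsf X^ia\leftrightarrow @_{y_1}\mathsf X^ia)$. At a position $p<y_1$, this says that $w(p+i)=w(y_1+i)$. So the subformula is equivalent to the test

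$$\mathit{child}_1(t,y_1)\wedge @_s\mathsf X\big(\mathit{rk}_{\le1}\ \mathsf U\ (\mathit{rk}_1\wedge\mathsf{XF}y_1\wedge\neg e_0\wedge e_1\wedge\dots\wedge e_n)\big).$$

Finally, replace each letter $a$ by $a_{\pi_0}$, and each variable $z$ by $\neg\hat z_\pi\wedge\mathsf X\hat z_\pi$, where $\pi$ is the path that supplies $z$. The result is a linear formula with $l$ simple and $k$ complex quantifiers. It is computable in polynomial time, and holds in the CGS iff $T$ accepts.

If $m=0$, then $k=0$ and $l=1$, and names are unnecessary (cf. [16]). Take the CGS with $\Sigma=\Gamma$ and no flags, and let $r$ be the run of width $n$. Then $T$ accepts iff some path satisfies

$$\bigwedge_{i\le n}\mathsf X^ir_i\ \wedge\ \mathsf F\mathit{acc}\ \wedge\ \mathsf G\bigwedge_{a,b,c\in\Gamma}\big(a\wedge\mathsf Xb\wedge\mathsf{XX}c\to\mathsf X^{n+1}f(a,b,c)\big).\qquad∎$$

Theorems 4 and 5 give $(2k+l-1)$-EXPSPACE-completeness for linear formulas with $l\ge1$. If there is no simple quantifier, the first game can produce $w$ itself. Appendix B uses this to prove the following.

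**Theorem 9.** *For $k\ge1$, model checking linear formulas with $k$ complex and no simple quantifiers is $2k$-EXPTIME-complete.*

## 6 Related Work

**HyperATL\*.** The logic, the algorithm of Section 4, and Theorems 4 and 5 are due to Beutner and Finkbeiner [2]. Their journal version [3] streamlines the proofs and again obtains the lower bound from a counter construction. It also gives bounds in the size of the system, which we do not consider. Since [3] states its bounds without the side conditions of [2], we present Theorem 9 as a by-product and claim no priority for it. The algorithm was extended to shared strategies in [4], and it generalises the one for HyperLTL and HyperCTL\* [10].

Three devices in our reduction already appear in [2]. An opponent marks the place of an error. The earlier of two positions to be compared is marked on the next path. At the lowest level, LTL finds an unmarked address by comparing it with a marked one. Lemma 8 and the alternating order of the pairs combine the first two devices into one uniform step.

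**Non-Elementary Lower Bounds.** Nested counters go back to Stockmeyer [18]. They underlie the lower bounds for QPTL [17] and HyperLTL [14]. Nested encodings with a short, recursively defined equality formula are also well known, for example from Frick and Grohe [11]. Our $W_j$ and $E_j$ are a variant of these. The saving in our proof comes from the propagation condition in $\Phi$, which makes it unnecessary to define a successor on names or to check that names are well formed.

## 7 Conclusion

We have reproved the complexity of HyperATL\* model checking with a reduction that verifies no counters. It rests on two observations: a link between cells that propagates to their successors needs no further check, and a game can resolve any increasing sequence of position quantifiers. Each level of names adds one exponential. A simple quantifier handles one level, and a complex quantifier handles two.

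## A Additional Material for Section 4

*Proof of Proposition 3.* We use induction on $\varphi$. The Boolean and temporal cases follow the semantics directly, and the odd colour prevents an until from being postponed forever. An accepting run for $\exists\pi.\psi$ is a path of $\mathcal G$ together with an accepting run for $\psi$ on the extended assignment. The case of $\forall$ is dual.

For a complex quantifier, a play of the acceptance game builds a path of $\mathcal G$, with the moves of $A$ chosen disjunctively. The automaton for $\psi$ is deterministic, so the play is won iff this path satisfies $\psi$. Winning strategies for $A$ therefore win the acceptance game.

Conversely, if the acceptance game is won, it is won positionally (Theorem 2). A position at which moves of $A$ are chosen consists of the time, the pair $(s,q)$, and the moves of earlier stages. For a fixed input word, the history of states determines the time and $(s,q)$. So the positional strategy defines legal strategies for $A$, all of whose outcomes satisfy $\psi$. ∎

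*Proof of Theorem 4.* Let $\kappa=2k+l$. All polynomials below are in $|\varphi|+|\mathcal G|$. Boolean and temporal operators add sizes, up to a constant. By Theorem 1, a simple quantifier costs one exponential and a complex one costs two. So $\mathcal A_\varphi$ has size $\exp_\kappa(\mathrm{poly})$ and can be built within that time.

For closed $\varphi$, we have $\kappa\ge1$ and the alphabet has a single letter. Acceptance is then a parity game of size $\exp_\kappa(\mathrm{poly})$. By Theorem 2, it can be solved in time $\exp_\kappa(\mathrm{poly})$, however many colours it has.

Now let $\varphi$ be linear with $l\ge1$. Suppose that $\varphi=\exists\pi.\psi$. Build $\mathcal A_\psi$, which has size $\exp_{\kappa-1}(\mathrm{poly})$, and conjoin it with an automaton for the paths of $\mathcal G$ from $s_0$. Testing the result for emptiness takes space $\exp_{\kappa-1}(\mathrm{poly})$ by Theorem 1. The case $\varphi=\forall\pi.\psi$ is dual.

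Otherwise $\varphi$ begins with a complex quantifier, so some complex quantifier is directly followed by a simple one. The automaton for that simple quantifier is nondeterministic or universal, so determinising it costs only one exponential. The whole algorithm then runs in time $\exp_{\kappa-1}(\mathrm{poly})$. ∎

**Parallel Composition.** The syntax in [2] has an extension $[\langle\!\langle A_1\rangle\!\rangle\pi_1\cdots\langle\!\langle A_r\rangle\!\rangle\pi_r]$, which resolves $r\ge2$ quantifiers in one game on $r$ copies of $\mathcal G$. The construction for a complex quantifier applies to this product game and costs two exponentials. The $r$ quantifiers contribute at least two to $\kappa$, so the $(2k+l)$-EXPTIME bound covers the extension.

## B Additional Material for Section 5

*Proof of Theorem 9.* Membership is Theorem 4. Hardness for $k=1$ is that of games with LTL objectives [1]. Let $k\ge2$ and $m=2k-1$.

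By [6], every language in $2k$-EXPTIME is accepted by an alternating machine $T$ with space $\exp_m(\mathrm{poly})$ and binary branching. In each step, let $T$ receive a pair $\beta$ of bits, one from each agent. It follows Eve's bit in existential states and Adam's bit in universal states. If $T$ accepts, Eve can force an accepting state. Otherwise Adam can avoid one forever. The local rule becomes a family of functions $f_\beta$.

Extend the CGS so that each agent also chooses a bit of the next state, and let $\pi_0$ supply these bits along with $w$. Change $\mathit{step}(x,y)$ so that it requires a $\#$ in $(x,y]$ and uses $f_\beta$ for the pair $\beta$ found at the first such $\#$. This pair is identified by the test $@_x\mathsf X(\neg\#\ \mathsf U\,(\#\wedge\beta\wedge\mathsf Fy))$. The proof of Lemma 7 is unchanged, with the run now driven by the bits at the separators after position $0$.

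Since $m$ is odd, $\Phi$ has the form $\mathit{init}\wedge\forall y[@_y\mathit{cell}]\,\chi(y)$ with $y=y_m$. For a cell $y$, let $e(y)$ be the position $n$ steps beyond the second cell after $y$. The truth of $\chi(y)$ depends only on the letters and bits up to $e(y)$. We let Adam mark $y$ with this delay, by reading the proposition $y$ on $\pi_0$ as

$$\mathit{cell}\wedge\mathit{nx}\,\mathit{nx}\,\mathsf X^n(\neg\hat y\wedge\mathsf X\hat y).$$

This holds at no more than one position. We claim that $T$ accepts iff $\langle\!\langle\{\mathrm{Eve}\}\rangle\!\rangle\pi_0.\,(\Phi\setminus\{y\})$ holds.

If $T$ accepts, Eve plays her winning bits and writes the encoding of the resulting run of width $\exp_m(n)$. She can do so because each pair of bits is visible before the configuration it determines. Every outcome satisfies $\Phi$, and hence $\Phi\setminus\{y\}$.

If $T$ rejects, fix a strategy for Eve. Let Adam raise no flag, and always offer the bit that his avoiding strategy prescribes after the pairs seen at the separators so far. By Lemma 7, the outcome violates $\Phi$. If it violates $\mathit{init}$, Eve loses. Otherwise $\chi(y)$ fails at some cell $y$. Let Adam repeat this play up to $e(y)$ and then raise $\hat y$. The new outcome marks $y$, and $\chi(y)$ still fails, so again Eve loses. This proves the claim.

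The variables still bound are $x_m$ and those of smaller index. Remove them as in Section 5.5, using the steps $j=2k-2,\dots,2$ and then the test for $x_1$. This adds $k-1$ complex quantifiers, for a total of $k$. ∎
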